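# Perturbative QCD at large rapidity separation: positive odd azimuthal harmonics from two parton showers in deuteron-deuteron scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the odd azimuthal harmonics that two parton showers induce between two gluons, in the leading log approximation (LLA) and at any rapidity difference $y_{12}$. In the inclusive cross section they cancel exactly, for any $N_c$ and for all three correlation lengths $R_D$, $R_N$ and $1/Q_s$. They reappear when events with a central rapidity gap are excluded. For identical colliding particles and symmetric rapidities, each odd harmonic of this non-diffractive sample is a squared norm at equal transverse momenta, and we express it through the BFKL Green's function. At $\bar\alpha_S y_{12}\gg1$ the normalized harmonic tends to a rapidity-independent limit of order $1/(N_c^2-1)^2$. For each odd $n$, this limit is strictly positive once the transverse momentum is large enough.

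## I. Introduction

This paper returns to a proposal of Gotsman and Levin [1]. They argued that Bose-Einstein interference between two parton showers gives azimuthal correlations with three lengths: the deuteron radius $R_D$, the nucleon radius $R_N$ and the inverse saturation momentum $1/Q_s$. They concluded that these correlations generate odd $v_n$ and persist at $\bar\alpha_S y_{12}\ge1$, where $\bar\alpha_S=\alpha_SN_c/\pi$ and $y_{12}=y_1-y_2$.

Later work has not established this conclusion. For $\bar\alpha_Sy_{12}\ll1$ the inclusive two-shower cross section is symmetric under $\mathbf p_1\to-\mathbf p_1$ [2,3]. Gotsman and Levin traced this symmetry to central diffraction and proposed to break it by selecting on multiplicity [4,5]. At large $y_{12}$ they found odd harmonics that decrease with $y_{12}$ [6]. Other sources of odd harmonics [7–10] have been calculated without evolution between the two gluons.

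Our goal is to include this evolution to all orders in $\bar\alpha_Sy_{12}$, and to find which odd harmonics survive and what their sign is. We write

$$
\sigma(\mathbf p_1,\mathbf p_2)\equiv\frac{d\sigma}{dy_1d^2p_1\,dy_2d^2p_2}=\sum_n\sigma_n(p_1,p_2)\,e^{in\phi},\qquad V_n=\frac{\sigma_n}{\sigma_0},\qquad v_n^2(p)=V_n(p,p), \tag{1}
$$

where $\phi=\phi_1-\phi_2$. The target has rapidity $0$ and the projectile has rapidity $Y$.

By the *two-shower contribution* we mean all LLA diagrams with four reggeized gluons exchanged from just above $y_1$ to just below $y_2$. All their interactions and all positions of the cut are included. This class contains the two-shower diagrams of Ref. [1]. We obtain three results for it.

1. The inclusive cross section has no odd harmonics at any $y_{12}$ (Eq. (14)).
2. In a symmetric collision, events without a central gap have $\sigma_n(p,p)\ge0$ for every odd $n$, at any $y_{12}$ and any $N_c$ (Eq. (19)).
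3. When the excluded gap fills the interval between the gluons, these harmonics are given by Eq. (21). At large $y_{12}$, $V_n$ tends to the constant (26), which is non-zero by Eq. (30).

## II. Born approximation

### A. Emission vertices and sources

We use the formalism of Refs. [11,12]. The projectile is a functional $\Sigma[U,\bar U]$ of the Wilson lines in the amplitude and in the conjugate amplitude. A gluon is emitted in the amplitude by the first-order differential operator

$$
J^{ai}(\mathbf p)=\frac1{4\pi^{5/2}}\int d^2z\,d^2u\;e^{-i\mathbf p\cdot\mathbf z}\,\frac{(z-u)^i}{(\mathbf z-\mathbf u)^2}\left[L^a_u-U_z^{\dagger ab}R^b_u\right], \tag{2}
$$

where $L$ and $R$ are the left and right Lie derivatives of Ref. [12]. The operator $\bar J$ is the same with $U\to\bar U$. Production and evolution are described by

$$
O(\mathbf p)=J(\mathbf p)\cdot\bar J(-\mathbf p),\qquad H=\frac12\int d^2p\;\mathcal D(\mathbf p)\cdot\mathcal D(-\mathbf p),\qquad \mathcal D=J+\bar J. \tag{3}
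$$

The dot sums over colour and polarization. With $\Sigma$ evolved down to $y_1$ and the target evolved up to $y_2$, the inclusive cross section is

$$
\sigma(\mathbf p_1,\mathbf p_2)=\Big\langle O(\mathbf p_2)\,e^{y_{12}H}\,O(\mathbf p_1)\,\Sigma\,\Big|_{\bar U=U}\Big\rangle_{\rm target}. \tag{4}
$$

In a rapidity interval with no produced gluons, the $J\bar J$ terms of $H$ are omitted [11].

Put $U^\dagger=\exp(igA^aT^a)$ and $A(\mathbf k)=\int d^2x\,e^{i\mathbf k\cdot\mathbf x}A(\mathbf x)$. The part of Eq. (2) that conserves the number of reggeized gluons is

$$
J^{ci}(\mathbf p)A^a(\mathbf k)=\frac{\sqrt{\alpha_S}}{\pi}\,if^{cad}\,\Gamma^i(\mathbf k,\mathbf p)\,A^d(\mathbf k-\mathbf p),\qquad \Gamma^i(\mathbf k,\mathbf p)=\frac{k^i}{k^2}-\frac{p^i}{p^2}. \tag{5}
$$

With this vertex, $H$ is the BKP Hamiltonian [13]. We need two properties of the Lipatov vertex $\Gamma$:

$$
|\Gamma(\mathbf k,\mathbf p)|=\frac{|\mathbf k-\mathbf p|}{k\,p},\qquad \frac{\Gamma^i(\mathbf k,\mathbf p)}{(\mathbf k-\mathbf p)^2}=\Lambda^{ij}\,\frac{\Gamma^j(\mathbf p-\mathbf k,\mathbf p)}{k^2},\qquad\Lambda^{ij}=2\hat p^i\hat p^j-\delta^{ij}. \tag{6}
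$$

Both follow in complex notation, where $\Gamma=(p^*-k^*)/(k^*p^*)$ and the reflection $\Lambda$ acts as $v\mapsto(p/p^*)v^*$.

The projectile couples to $\eta=A-\bar A$. Its two-shower component and the corresponding target average are

$$
\Sigma=\frac1{4!}\int[dk]\,\Phi^{a_1\dots a_4}(\mathbf k_1,\dots,\mathbf k_4)\prod_j\eta^{a_j}(\mathbf k_j),\qquad \Big\langle\prod_jA^{a_j}(\mathbf k_j)\Big\rangle=\frac{\Phi_T^{a_1\dots a_4}(-\mathbf k_1,\dots,-\mathbf k_4)}{k_1^2k_2^2k_3^2k_4^2}. \tag{7}
$$

Here $[dk]=\delta^{(2)}(\sum_j\mathbf k_j)\prod_j d^2k_j$, and the delta function comes from the impact parameter integral. Constants are absorbed in the sources $\Phi$ and $\Phi_T$. For unpolarized colourless particles the sources are real, Bose symmetric, and invariant under rotations and reflections. They vanish when any $\mathbf k_j\to0$.

The sign results use no further property of the source. For explicit formulae we take two Pomerons:

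$$
\Phi=\delta^{a_1a_2}\delta^{a_3a_4}\,\Pi(\mathbf k_1,\mathbf k_2;\mathbf k_3,\mathbf k_4)+\text{two other pairings}. \tag{8}
$$

The sources of Ref. [1] are of this type, with $\Pi=N(\mathbf k_1+\mathbf k_2)\,\varphi(\mathbf k_1,\mathbf k_2)\,\varphi(\mathbf k_3,\mathbf k_4)$. The deuteron form factor $N=G_D$ gives the length $R_D$. The elastic and low-mass terms of $N$ give $R_N$, and the triple Pomeron term gives $1/Q_s$.

### B. Correlation function with radius $\propto R_D$

We first put $e^{y_{12}H}\to1$ and $N=G_D$, with equal sources on the two sides. Since $R_D\gg R_N$, the smooth factors may be evaluated with $\varphi(\mathbf k)\equiv\varphi(\mathbf k,-\mathbf k)$ and $\mathbf p_2=\pm\mathbf p_1\equiv\pm\mathbf p$.

Each of the two nucleon-nucleon collisions carries $\eta\eta=AA-2A\bar A+\bar A\bar A$. The middle term is the cut Pomeron [14]. In the interference terms each collision has two emission vertices. They lie either on different reggeized gluons or on the same one, which gives respectively

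$$
M^{ij}=\int d^2k\,\varphi(\mathbf k)\varphi(\mathbf k-\mathbf p)\frac{\Gamma^i(\mathbf k,\mathbf p)\Gamma^j(\mathbf k,\mathbf p)}{(\mathbf k-\mathbf p)^4},\qquad X^{ij}=\int d^2k\,\varphi^2(\mathbf k)\frac{\Gamma^i(\mathbf k,\mathbf p)\Gamma^j(\mathbf k-\mathbf p,-\mathbf p)}{k^4}. \tag{9}
$$

Both have the colour factor $N_c\delta^{cc'}$.

At $\mathbf p_2\approx\mathbf p_1$, a collision emits one gluon in the amplitude and the other in the conjugate amplitude. Only the cut Pomeron contributes, and it gives $-2M$. At $\mathbf p_2\approx-\mathbf p_1$, a collision emits both gluons on the same side of the cut. The uncut Pomeron then gives $2(X+M)$ and the cut one gives $-2X$.

We multiply the factors of the two collisions and divide by the uncorrelated term, which is proportional to $4(N_c^2-1)^2(\mathrm{tr}M)^2$. The correlation function is

$$
C=\frac{c_+\,C_0(\mathbf p_1-\mathbf p_2)+c_-\,C_0(\mathbf p_1+\mathbf p_2)}{(N_c^2-1)(\mathrm{tr}M)^2},\qquad C_0(\mathbf q)=\frac{\int d^2Q\,G_D(\mathbf Q)G_D(\mathbf Q+\mathbf q)}{\int d^2Q\,G_D^2(\mathbf Q)}. \tag{10}
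$$

With $X\cdot M=X^{ij}M^{ij}$, the coefficients are:

| Cut Pomerons | $c_+$ | $c_-$ |
|---|---|---|
| 2 | $M^2$ | $X^2$ |
| 1 | $0$ | $-2X\cdot(X+M)$ |
| 0 | $0$ | $(X+M)^2$ |
| Sum | $M^2$ | $M^2$ |

The entry $c_+=M^2$ is the Bose-Einstein term of Ref. [1], where $M^2/(\mathrm{tr}M)^2$ was approximated by $1/2$. Odd harmonics have the sign of $c_+-c_-$, so they cancel in the sum.

Selecting two cut Pomerons does not make them positive. Define $u^i(\mathbf k)=\varphi(\mathbf k)\Gamma^i(\mathbf k,\mathbf p)/(k|\mathbf k-\mathbf p|)$. By Eq. (6), $X=-U_0\Lambda$ and $M=U_1\Lambda$, where

$$
U_0^{ij}=\int d^2k\,u^i(\mathbf k)u^j(\mathbf k),\qquad U_1^{ij}=\int d^2k\,u^i(\mathbf k)u^j(\mathbf p-\mathbf k).
$$

The matrices $U_0\pm U_1$ are half the Gram matrices of $u(\mathbf k)\pm u(\mathbf p-\mathbf k)$. Hence

$$
X^2-M^2=\mathrm{tr}\big[(U_0-U_1)(U_0+U_1)\big]\ge0. \tag{11}
$$

In contrast, dropping only the row with no cut Pomerons leaves $c_+-c_-=(X+M)^2\ge0$. The next section establishes this pattern to all orders, for a gap placed between the gluons.

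## III. Production of two parton showers

### A. Inclusive cross section: $R_c\propto R_D,\ R_N,\ 1/Q_s$

The argument here applies both to the linear operators (5) and to the full operators (2). With the latter the target may be dense. We understand the operators with a transverse cutoff, on which the argument does not depend.

Say that a functional has *order* $m$ if it is a sum of products of $m$ factors, each vanishing at $\bar U=U$. By the Leibniz rule, a first-order differential operator lowers the order by at most one.

The operator $\mathcal D=J+\bar J$ does not lower the order at all. When $U$ and $\bar U$ are equal it changes them in the same way. It therefore maps a factor that vanishes at $\bar U=U$ into another such factor. It follows that $H$ and $e^{yH}$ do not lower the order either.

Now substitute $\bar J=\mathcal D-J$ into the odd part of the production operator:

$$
2O_-(\mathbf p)\equiv O(\mathbf p)-O(-\mathbf p)=J(\mathbf p)\cdot\mathcal D(-\mathbf p)-J(-\mathbf p)\cdot\mathcal D(\mathbf p)-\big[J^{ai}(\mathbf p),J^{ai}(-\mathbf p)\big]. \tag{12}
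$$

The commutator of two first-order operators is of first order. Thus $O_-$ lowers the order by at most one, although $O$ can lower it by two.

Rotational invariance gives $\sigma(-\mathbf p_1,-\mathbf p_2)=\sigma(\mathbf p_1,\mathbf p_2)$. The part of Eq. (4) that is odd in $\mathbf p_1$ is therefore also odd in $\mathbf p_2$:

$$
\sum_{n\ \rm odd}\sigma_ne^{in\phi}=\Big\langle O_-(\mathbf p_2)\,e^{y_{12}H}\,O_-(\mathbf p_1)\,\Sigma\,\Big|_{\bar U=U}\Big\rangle_{\rm target}. \tag{13}
$$

If $\Sigma$ has order three or more, the functional in Eq. (13) has order at least one, so it vanishes at $\bar U=U$. The source (7) has order four. Hence, for the two-shower contribution,

$$
\boxed{\;\sigma_n^{\rm incl}=0\quad\text{for all odd }n,\ \text{all }y_{12}\ \text{and all }N_c.\;} \tag{14}
$$

This holds for any $\Phi$, and so for all three correlation lengths.

The full operators give a further statement. A colourless nucleon has no term linear in $\eta$, so $\Sigma_N-1$ has order two. At fixed nucleon positions a deuteron has

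$$
\Sigma_p\Sigma_n=1+(\Sigma_p-1)+(\Sigma_n-1)+(\Sigma_p-1)(\Sigma_n-1).
$$

The last term has order four and keeps it under evolution. On any target, the inclusive odd harmonics of a deuteron are thus the sum of those of a proton and a neutron, with no Glauber correction.

### B. Events with a rapidity gap

From now on the colliding particles are identical and $y_1=Y-y_2$, so that $\Phi_T=\Phi$. Choose a rapidity window of width $\tau$ centred at $Y/2$, with $0<\tau\le y_{12}$. We call an event *diffractive* if the window contains no gluon, and *non-diffractive* (nd) otherwise.

Inside the gap, the amplitude and its conjugate evolve separately. Let $C_2$ be the Casimir of the total colour exchanged on one side of the cut, and let $\mu$ be an infrared cutoff. The region $\mathbf p\to0$ of Eq. (5) produces the factor $(\mu^2/k^2)^{\alpha_SC_2\tau/2\pi}$. As $\mu\to0$, only colour singlets cross the gap.

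The operators (5) conserve the numbers of $A$ and $\bar A$ fields separately. Terms of Eq. (7) with a single $A$ or a single $\bar A$ cannot be singlets. Terms with no $A$ or no $\bar A$ are annihilated by $O$. What remains is $\frac14\int[dk]\,\Phi\,AA\bar A\bar A$.

On the coefficient functions of $AA\bar A\bar A$ we introduce the positive scalar product

$$
\langle\psi',\psi\rangle=\sum_{\rm colours}\int[dk]\,\frac{\psi'^*\,\psi}{k_1^2k_2^2k_3^2k_4^2}. \tag{15}
$$

By Eq. (7), the target average of $\frac14\int[dk]\,\psi\,AA\bar A\bar A$ is $\frac14\langle\Phi,\psi\rangle$. Let $\mathcal P$ project each of the pairs $AA$ and $\bar A\bar A$ on the singlet, and let $\mathcal K$ be the sum of their two BFKL kernels. With $s=(y_{12}-\tau)/2$,

$$
\sigma^{\rm gap}(\mathbf p_1,\mathbf p_2)=\tfrac14\big\langle\Phi,\;O(\mathbf p_2)\,e^{sH}\,\mathcal P\,e^{\tau\mathcal K}\,\mathcal P\,e^{sH}\,O(\mathbf p_1)\,\Phi\big\rangle. \tag{16}
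$$

The second identity in Eq. (6) can be written as $\Gamma(\mathbf k,\mathbf p)/(\mathbf k-\mathbf p)^2=-\Lambda\,\Gamma(\mathbf k-\mathbf p,-\mathbf p)/k^2$. The colour matrix $if^{cad}$ is Hermitian in $a,d$. With the weight $1/k^2$ of Eq. (15), it follows that

$$
J^{ci}(\mathbf p)^\dagger=-\Lambda^{ij}J^{cj}(-\mathbf p). \tag{17}
$$

The same holds for $\bar J$. Since $\Lambda^2=1$, we obtain $O(\mathbf p)^\dagger=O(-\mathbf p)$, $H^\dagger=H$ and $\mathcal K^\dagger=\mathcal K$.

We can now split Eq. (16) at the middle of the gap:

$$
\sigma^{\rm gap}=\tfrac14\big\langle\chi(-\mathbf p_2),\chi(\mathbf p_1)\big\rangle,\qquad \chi(\mathbf p)=e^{\tau\mathcal K/2}\,\mathcal P\,e^{sH}\,O(\mathbf p)\,\Phi=\sum_ne^{in\phi_p}\chi_n(p).
$$

The cross section depends on the angles only through $\phi_1-\phi_2$, so different $\chi_n$ are orthogonal. Reversing $\mathbf p_2$ gives a factor $(-1)^n$. Therefore

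$$
\sigma_n^{\rm gap}(p_1,p_2)=\frac{(-1)^n}{4}\,\big\langle\chi_n(p_2),\chi_n(p_1)\big\rangle. \tag{18}
$$

This is an instance of reflection positivity [15], with the reflection $y\to Y-y$.

### C. Non-diffractive events

By definition $\sigma^{\rm nd}=\sigma^{\rm incl}-\sigma^{\rm gap}$. Equations (14) and (18) give

$$
\boxed{\;\sigma_n^{\rm nd}(p_1,p_2)=\tfrac14\big\langle\chi_n(p_2),\chi_n(p_1)\big\rangle\quad\text{for all odd }n.\;} \tag{19}
$$

In particular,

$$
\sigma_n^{\rm nd}(p,p)\ge0,\qquad \big[\sigma_n^{\rm nd}(p_1,p_2)\big]^2\le\sigma_n^{\rm nd}(p_1,p_1)\,\sigma_n^{\rm nd}(p_2,p_2).
$$

The harmonic also stays non-negative when both gluons are integrated over the same momentum bin, so $v_n$ is real. These statements hold for any $y_{12}$, window, source and $N_c$.

The sign has a simple interpretation. In a gap event the two gluons recoil against the momentum carried across the gap, and so prefer opposite directions. The inclusive sample has no odd harmonics, so the remaining events must have the opposite preference.

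## IV. $\bar\alpha_S(y_1-y_2)\gg1$

### A. The cross section at arbitrary $y_{12}$

We now take $\tau=y_{12}$ and the source (8). Acting with $J^{ci}(\mathbf p)$ on $\frac12\int\psi^{ab}A^aA^b$ and projecting on the singlet gives

$$
\frac{\sqrt{\alpha_S}}{\pi}\,\frac{i}{N_c^2-1}\int f^{cab}\psi^{ab}(\mathbf k_1,\mathbf k_2)\,\Gamma^i(\mathbf k_1,\mathbf p)\,A^e(\mathbf k_1-\mathbf p)A^e(\mathbf k_2).
$$

The conjugate pair, with momenta $-\bar{\mathbf k}_1$ and $-\bar{\mathbf k}_2$, gives the same expression with $i\to-i$. The colour sum is

$$
f^{cab}f^{c\bar a\bar b}\Phi^{ab\bar a\bar b}=N_c(N_c^2-1)\left[\Pi(\mathbf k_1,-\bar{\mathbf k}_1;\mathbf k_2,-\bar{\mathbf k}_2)-\Pi(\mathbf k_1,-\bar{\mathbf k}_2;\mathbf k_2,-\bar{\mathbf k}_1)\right].
$$

Let $\mathbf l_1+\mathbf l_2=\bar{\mathbf l}_1+\bar{\mathbf l}_2=\mathbf Q$ be the momenta entering the gap. Define

$$
\begin{aligned}
\rho(\mathbf p,\mathbf Q;l,\bar l)=2\,\mathrm{Sym}\Big\{&\Gamma(\mathbf l_1+\mathbf p,\mathbf p)\cdot\Gamma(\bar{\mathbf l}_1+\mathbf p,\mathbf p)\\
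&\times\big[\Pi(\mathbf l_1+\mathbf p,-\bar{\mathbf l}_1-\mathbf p;\mathbf l_2,-\bar{\mathbf l}_2)-\Pi(\mathbf l_1+\mathbf p,-\bar{\mathbf l}_2;\mathbf l_2,-\bar{\mathbf l}_1-\mathbf p)\big]\Big\},
\end{aligned} \tag{20}
$$

where Sym averages over $\mathbf l_1\leftrightarrow\mathbf l_2$ and over $\bar{\mathbf l}_1\leftrightarrow\bar{\mathbf l}_2$.

At the top of the gap, the coefficient of $(A^eA^e)(\bar A^{\bar e}\bar A^{\bar e})$ is $\bar\alpha_S\,\rho(\mathbf p_1)/[2\pi(N_c^2-1)]$. At the bottom, $O(\mathbf p_2)$ can act on either field of each pair, which gives a factor 4. After the target average and the use of Eq. (6), the lower end contributes

$$
\frac{2\bar\alpha_S}{\pi}\,(N_c^2-1)\,\frac{\rho(-\mathbf p_2,\mathbf Q;l',\bar l')}{l_1'^2\,l_2'^2\,\bar l_1'^2\,\bar l_2'^2}.
$$

We multiply the two ends and use $\sigma_n^{\rm nd}=-\sigma_n^{\rm gap}$. For odd $n$,

$$
\begin{aligned}
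\sigma_n^{\rm nd}=-\Big(\frac{\bar\alpha_S}{\pi}\Big)^2\int\frac{d\phi}{2\pi}\cos n\phi\int d^2Q\,d^2l_1\,d^2\bar l_1\,d^2l_1'\,d^2\bar l_1'\;&\rho(\mathbf p_1,\mathbf Q;l,\bar l)\,\mathcal G_Q(l,l';y_{12})\\
\times\,&\mathcal G_Q(\bar l,\bar l';y_{12})\,\rho(-\mathbf p_2,\mathbf Q;l',\bar l').
\end{aligned} \tag{21}
$$

Here $\mathcal G_Q$ is the non-forward BFKL Green's function, normalized to $\delta^{(2)}(\mathbf l_1-\mathbf l_1')/(l_1^2l_2^2)$ at $y=0$. Equation (21) sums all four-gluon BKP evolution between the produced gluons at finite $N_c$, although only the two-gluon Green's function appears in it.

### B. The limit of $V_n$

The vertex $\rho$ vanishes when any $\mathbf l_j$ or $\bar{\mathbf l}_j$ does, so the results of the Appendix apply. At large $y$,

$$
\mathcal G_Q(l,l';y)\simeq c(y)\,f_Q(\mathbf l_1,\mathbf l_2)\,f_Q(\mathbf l_1',\mathbf l_2'),\qquad c(y)=\frac{e^{\omega_0y}}{2(\pi Dy)^{3/2}}, \tag{22}
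$$

where $\omega_0=4\bar\alpha_S\ln2$, $D=14\zeta(3)\bar\alpha_S$, and $f_Q$ is given by Eq. (A3). Integrating $\rho$ with $f_Qf_Q$ gives

$$
\begin{aligned}
W(\mathbf p,\mathbf Q)&=\int d^2k_1\,d^2\bar k_1\;\Pi(\mathbf k_1,-\bar{\mathbf k}_1;\mathbf k_2,-\bar{\mathbf k}_2)\;\mathbf a(\mathbf k_1,\mathbf k_2)\cdot\mathbf a(\bar{\mathbf k}_1,\bar{\mathbf k}_2),\\
\mathbf a(\mathbf k_1,\mathbf k_2)&=\Gamma(\mathbf k_1,\mathbf p)\,f_Q(\mathbf k_1-\mathbf p,\mathbf k_2)-\Gamma(\mathbf k_2,\mathbf p)\,f_Q(\mathbf k_1,\mathbf k_2-\mathbf p),
\end{aligned} \tag{23}
$$

with $\mathbf k_1+\mathbf k_2=\bar{\mathbf k}_1+\bar{\mathbf k}_2=\mathbf p+\mathbf Q$. Let $\theta$ be the angle between $\mathbf p$ and $-\mathbf Q$, and define $w_n(p,Q)=\int\frac{d\theta}{2\pi}\,W\cos n\theta$. Then

$$
\sigma_n^{\rm nd}\simeq\Big(\frac{\bar\alpha_S}{\pi}\Big)^2c^2(y_{12})\int d^2Q\;w_n(p_1,Q)\,w_n(p_2,Q). \tag{24}
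$$

The function $f_Q$ grows only logarithmically as $Q\to0$, so that region is integrable.

As in Ref. [1], we normalize to two independent ladders emitting one gluon each. This is the leading term of the two-shower $\sigma_0$ in $1/N_c$.

Equations (7) and (8) give $\Sigma=\frac18\int[dk]\,\Pi\,(\eta\eta)(\eta\eta)$. There are two choices for the ladder that emits first. Each emission carries a factor $-2\bar\alpha_S/\pi$, and the target average gives $(N_c^2-1)^2$. Using Eq. (6) at the lower vertex, and then Eq. (22), we find

$$
\begin{aligned}
\sigma_0&\simeq(N_c^2-1)^2\Big(\frac{\bar\alpha_S}{\pi}\Big)^2c^2(y_{12})\int d^2Q\;b(p_1,Q)\,b(p_2,Q),\\
b(p,Q)&=-\int\frac{d\theta}{2\pi}\int d^2k_1\,d^2k_3\;\Pi(\mathbf k_1,\mathbf k_2;\mathbf k_3,\mathbf k_4)\;\Gamma(\mathbf k_1,\mathbf p)\cdot\Gamma(\mathbf k_2,-\mathbf p)\\
&\qquad\qquad\times f_Q(\mathbf k_1-\mathbf p,\mathbf k_2+\mathbf p)\,f_{-Q}(\mathbf k_3,\mathbf k_4),
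\end{aligned} \tag{25}
$$

where $\mathbf k_1+\mathbf k_2=\mathbf Q=-\mathbf k_3-\mathbf k_4$.

Both the exponential and the power of $y_{12}$ cancel between Eqs. (24) and (25). For fixed sources and odd $n$,

$$
\boxed{\;\lim_{y_{12}\to\infty}V_n^{\rm nd}(p_1,p_2)=\frac1{(N_c^2-1)^2}\;\frac{\int d^2Q\;w_n(p_1,Q)\,w_n(p_2,Q)}{\int d^2Q\;b(p_1,Q)\,b(p_2,Q)}.\;} \tag{26}
$$

The normalization of $\Pi$ cancels as well, and with it the growth $e^{2\omega_0(Y-y_1)}$. Only the shape of the source enters.

### C. The limit does not vanish

It remains to show that $w_n$ is not identically zero. Put $\mathbf q=\mathbf k_1+\mathbf k_2=\bar{\mathbf k}_1+\bar{\mathbf k}_2$. We assume that $\Pi$ is continuous and that, for some $\delta>0$,

$$
\int d^2k_1\,d^2\bar k_1\,\frac{|\Pi(\mathbf k_1,-\bar{\mathbf k}_1;\mathbf k_2,-\bar{\mathbf k}_2)|}{k_1k_2\bar k_1\bar k_2}\le\frac{\rm const}{(1+qR_N)^{1+\delta}}, \tag{27}
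$$

with the integral converging locally uniformly in $\mathbf q$.

This holds for $\Pi=N\varphi\varphi$ with integrable $N$, and in particular for $N=G_D$. Indeed, $\varphi$ vanishes linearly in each argument, and at fixed $Y-y_1$ it grows more slowly than any power. The left side then falls as $q^{-2}$, up to factors that grow more slowly than any power.

Equations (6) and (A5) bound the vertex uniformly:

$$
|\mathbf a|\le\frac{2C}{p\,Q\,k_1k_2}. \tag{28}
$$

Now let $p\to\infty$ at fixed $\mathbf k_1$ and $\mathbf k_2$, so that $\mathbf Q\simeq-\mathbf p$. By Eq. (A4),

$$
p^2\,\mathbf a\;\to\;2\,\frac{\mathbf k_1(\mathbf k_2\cdot\hat{\mathbf p})-\mathbf k_2(\mathbf k_1\cdot\hat{\mathbf p})}{k_1^2k_2^2}.
$$

The numerator equals $\mathbf k_1\times\mathbf k_2$ times a fixed unit vector normal to $\mathbf p$. By Eqs. (27) and (28), dominated convergence gives $p^4W\to4T(q)$, where

$$
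T(q)=\int d^2k_1\,d^2\bar k_1\;\Pi(\mathbf k_1,-\bar{\mathbf k}_1;\mathbf k_2,-\bar{\mathbf k}_2)\,\frac{(\mathbf k_1\times\mathbf k_2)(\bar{\mathbf k}_1\times\bar{\mathbf k}_2)}{k_1^2k_2^2\bar k_1^2\bar k_2^2}. \tag{29}
$$

Next put $Q=p+\kappa$ and $\theta=t/p$, with $\kappa$ fixed. Then $q^2=\kappa^2+4pQ\sin^2(\theta/2)\to\kappa^2+t^2$. For $Q\ge p/2$ we also have $q^2\ge2t^2/\pi^2$, so Eq. (27) supplies a majorant that is integrable in $t$. Since $\cos(nt/p)\to1$,

$$
p^5\,w_n(p,p+\kappa)\;\to\;\frac2\pi\int_{-\infty}^{\infty}dt\;T\big(\sqrt{\kappa^2+t^2}\big).
$$

The integrand $w_n^2$ is non-negative, so Fatou's lemma gives, for every $n$,

$$
\liminf_{p\to\infty}\;p^9\int d^2Q\;w_n^2(p,Q)\;\ge\;\frac8\pi\int_{-\infty}^{\infty}d\kappa\left[\int_{-\infty}^{\infty}dt\;T\big(\sqrt{\kappa^2+t^2}\big)\right]^2. \tag{30}
$$

Finally, $T$ is proportional to the mean square of the commutator of the colour fields of the two showers. It is non-negative whenever $\Pi$ is an average of products of the charge correlators of two neutral objects, such as two nucleons or two dipoles. Different terms of such a source therefore cannot cancel. For the term $N=G_D$ with $R_D\gg R_N$, explicitly,

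$$
T(q)=\int d^2Q'\,G_D(Q')\int d^2k\;\varphi(\mathbf k)\,\varphi(\mathbf q-\mathbf k)\,\frac{(\mathbf k\times\mathbf q)^2}{k^4(\mathbf q-\mathbf k)^4}>0\qquad(q\ne0). \tag{31}
$$

The right side of Eq. (30) is thus positive. For each odd $n$, the limit (26) at $p_1=p_2=p$ is strictly positive for all sufficiently large $p$.

At such $p$ the vector $\chi_n$ is non-zero. The operator $e^{y_{12}\mathcal K/2}$ has no null vectors, so $\sigma_n^{\rm nd}(p,p)>0$ at every finite $y_{12}$ as well.

## V. Conclusions

### A. Comparison with other estimates in perturbative QCD

The symmetry of the inclusive spectrum was known for $\bar\alpha_Sy_{12}\ll1$ [2,3], and Ref. [5] argued that it survives multi-Pomeron corrections. Equation (14) extends it to arbitrary evolution between the gluons, at finite $N_c$ and for dense targets. The odd part of the diagrams retained in Ref. [1] is therefore cancelled by the other diagrams of the same class. The inclusive two-shower odd harmonics, found to decrease with $y_{12}$ in Ref. [6], are exactly zero.

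Inclusive two-gluon production with BKP states was formulated for deuterons by Braun [16]. The one-shower term at unequal rapidities was treated in Ref. [17].

The idea that event selection breaks the symmetry is due to Gotsman and Levin [4,5]. They attributed the resulting odd harmonics to the Bose-Einstein peak of two cut Pomerons. Equation (11) shows that this class of events also contains an away-side peak, which is at least as high. The positive harmonics found here come instead from the removal of gap events, and they need no restriction on $y_{12}$.

The recoil across a gap is familiar from Mueller-Tang jets [18]. The transmission of angular correlations by the Pomeron momentum $\mathbf Q$ is the mechanism of Refs. [6,19]. What we add is the cancellation (14), the sign (19), and the non-zero long-range limit (26) for odd $n$.

The odd harmonics of Refs. [7,8] come from corrections in the projectile density or to the eikonal approximation, which lie outside Eq. (4). Those of Ref. [10] involve the interference of more than two gluons. The negative harmonics of Ref. [9] are quadratic in the projectile charge, as Section III A requires.

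### B. Summary

Two parton showers give no odd harmonics in the inclusive cross section, for any of the three correlation lengths. In non-diffractive symmetric collisions they give odd harmonics that are non-negative at equal momenta, for any $y_{12}$ and $N_c$. These are given by Eq. (21) and tend to the rapidity-independent value (26), which is non-zero for each odd $n$ at large enough $p$.

The results are at parton level, in the LLA with fixed coupling. They concern the two-shower contribution only. Diagrams with a single Pomeron attached to one of the colliding particles, which include dijet production, must be added separately. They grow more slowly with $Y-y_1$ or with $y_2$. Three or more showers are neglected, which requires $\alpha_S^2e^{\omega_0Y}$ to be small. We have not treated selections stricter than the absence of a gap, and we make no numerical comparison with data.

## Appendix: $Q_T$ dependence of the BFKL Pomeron

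For vertices that vanish at zero gluon momentum, the Green's function in coordinate space is [20]

$$
\mathcal G=\frac1{(2\pi)^4}\sum_m\int d\nu\,d^2x_0\;\frac{(\nu^2+\frac{m^2}4)\;e^{\omega(\nu,m)y}}{\big[\nu^2+\frac{(m-1)^2}4\big]\big[\nu^2+\frac{(m+1)^2}4\big]}\,E^{m\nu}(\mathbf x_{10},\mathbf x_{20})\,E^{m\nu*}(\mathbf x_{1'0},\mathbf x_{2'0}). \tag{A1}
$$

Here $\mathbf x_{j0}=\mathbf x_j-\mathbf x_0$, and

$$
\omega(\nu,m)=2\bar\alpha_S\,\mathrm{Re}\Big[\psi(1)-\psi\Big(\frac{1+|m|}2+i\nu\Big)\Big],\qquad E^{0\nu}(\mathbf x,\mathbf x')=\left(\frac{|\mathbf x-\mathbf x'|}{x\,x'}\right)^{1+2i\nu}.
$$

For $m\neq0$ one has $\omega\le0$. For $m=0$ and small $\nu$, the weight is $16\nu^2$ and $\omega=\omega_0-D\nu^2$. The $\nu$ integral then gives $8\sqrt\pi\,e^{\omega_0y}(Dy)^{-3/2}$. In momentum space, with $\tilde E$ the Fourier transform of $E^{00}$,

$$
\mathcal G_Q\simeq\frac{8\sqrt\pi}{(2\pi)^6}\,\frac{e^{\omega_0y}}{(Dy)^{3/2}}\;\tilde E(\mathbf l_1,\mathbf l_2)\,\tilde E(\mathbf l_1',\mathbf l_2').
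$$

This is Eq. (22) with $f_Q=-\tilde E/2\pi^2$. The transform is known in hypergeometric form [21]. We derive the special case that we need.

Write $E^{00}=|\mathbf x-\mathbf x'|^2\cdot(|\mathbf x-\mathbf x'|\,x\,x')^{-1}$, and use the transform $1/x\to2\pi/l$. The second factor becomes a convolution, and the first becomes $-\nabla^2_{l_2}$ at fixed $\mathbf Q$. Therefore

$$
f_Q=\frac1\pi\nabla^2_{l_2}\int\frac{d^2r}{r\,|\mathbf r-\mathbf l_2|\,|\mathbf r-\mathbf Q|}=\frac1\pi\nabla^2_{l_2}\;\frac8Q\,\mathrm{Re}\big[\mathbf K(\lambda)\,\mathbf K(1-\lambda^*)\big]. \tag{A2}
$$

Here $\lambda$ is the ratio of $\mathbf l_2$ to $\mathbf Q$ as complex numbers, and $\mathbf K(\lambda)=\frac\pi2\,{}_2F_1(\frac12,\frac12;1;\lambda)$. The second equality holds because $Q$ times the integral is half the area of the torus with periods $4\mathbf K(\lambda)$ and $4i\mathbf K(1-\lambda)$.

Terms proportional to $\delta^{(2)}(\mathbf l_j)$ do not couple to our vertices. Dropping them, and denoting the derivative of $\mathbf K$ by a dot, we obtain

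$$
f_Q(\mathbf l_1,\mathbf l_2)=-\frac{32}{\pi Q^3}\,\mathrm{Re}\big[\dot{\mathbf K}(\lambda)\,\dot{\mathbf K}(1-\lambda^*)\big]. \tag{A3}
$$

This function is real and symmetric under $\mathbf l_1\leftrightarrow\mathbf l_2$.

At small $\lambda$ we use $\dot{\mathbf K}(0)=\pi/8$ and $\dot{\mathbf K}(1-\lambda^*)\simeq1/(2\lambda^*)$. At large $\lambda$ the integral in Eq. (A2) behaves as $(2\pi/l_2)\ln(16\,l_2/Q)$. Hence

$$
f_Q\simeq-\frac{2\,\mathbf l_2\cdot\mathbf Q}{l_2^2\,Q^3}\quad(l_2\ll Q),\qquad f_Q\simeq\frac{2\ln(16\,l_2/Q)-4}{l_2^3}\quad(l_2\gg Q). \tag{A4}
$$

The combination $l_1l_2Q\,f_Q$ depends only on $\lambda$ and is continuous away from $\lambda=0,1$. By Eq. (A4) and the symmetry of $f_Q$, it is bounded near $0$, $1$ and $\infty$. There is thus a numerical constant $C$ such that

$$
|f_Q(\mathbf l_1,\mathbf l_2)|\le\frac{C}{l_1\,l_2\,Q}. \tag{A5}
$$

## References

[1] E. Gotsman and E. Levin, arXiv:1611.01653.

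[2] A. Kovner and M. Lublinsky, Phys. Rev. D 83, 034017 (2011).

[3] Yu. V. Kovchegov and D. E. Wertepny, Nucl. Phys. A 906, 50 (2013).

[4] E. Gotsman and E. Levin, arXiv:1705.07406.

[5] E. Gotsman and E. Levin, arXiv:1807.02783.

[6] E. Gotsman and E. Levin, arXiv:1709.08954.

[7] L. McLerran and V. Skokov, arXiv:1611.09870; A. Kovner, M. Lublinsky and V. Skokov, arXiv:1612.07790; Yu. V. Kovchegov and V. Skokov, arXiv:1802.08166.

[8] P. Agostini, T. Altinoluk and N. Armesto, arXiv:1907.03668.

[9] A. K. Kohara, C. Marquet and V. Vila, arXiv:2303.08711.

[10] B. Blok, C. D. Jäkel, M. Strikman and U. A. Wiedemann, arXiv:1708.08241.

[11] M. Hentschinski, H. Weigert and A. Schäfer, hep-ph/0509272; A. Kovner, M. Lublinsky and H. Weigert, hep-ph/0608258; A. Kovner and M. Lublinsky, hep-ph/0609227.

[12] E. Iancu and D. N. Triantafyllopoulos, arXiv:1307.1559.

[13] J. Bartels, Nucl. Phys. B 175, 365 (1980); J. Kwieciński and M. Praszałowicz, Phys. Lett. B 94, 413 (1980); S. Caron-Huot, arXiv:1309.6521.

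[14] V. A. Abramovsky, V. N. Gribov and O. V. Kancheli, Sov. J. Nucl. Phys. 18, 308 (1974).

[15] K. Osterwalder and R. Schrader, Commun. Math. Phys. 31, 83 (1973).

[16] M. A. Braun, arXiv:1402.1606.

[17] T. Lappi and A. Ramnath, arXiv:1904.00782.

[18] A. H. Mueller and W.-K. Tang, Phys. Lett. B 284, 123 (1992).

[19] E. Levin and A. H. Rezaeian, Phys. Rev. D 84, 034031 (2011).

[20] L. N. Lipatov, Sov. Phys. JETP 63, 904 (1986); Phys. Rept. 286, 131 (1997).

[21] J. Bartels, M. A. Braun, D. Colferai and G. P. Vacca, hep-ph/0102221.
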